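\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cnstr}{Construction}
\newtheorem{xmpl}{Example}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{\textbf{Zigzag Codes from Points and Lines:\\
A Short Proof of Optimal Rebuilding}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When $e$ disks fail in a storage system protected by an MDS array code with
$r$ parities, how much of the surviving data has to be read? Tamo, Wang and
Bruck proved that for systematic disks the answer is a fraction $e/r$. Their
zigzag codes attain it with optimal update, and for $r=2$ over a field of size
$3$. We give a short proof of this theorem for every $r$ and $e$. We place the
information on the lines of a cube and the parities on its points. In these
coordinates optimal rebuilding follows in one paragraph from the MDS property,
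whatever the coefficients are, so the rebuilding equations need no analysis of
their own. The same picture shows that the number of rows is optimal.
\end{abstract}

\section{Introduction}

A RAID system spreads its data over $n=k+r$ disks, or nodes, which form the
columns of an array. The $k$ systematic nodes hold the information, and the $r$
parity nodes hold linear combinations of it. The array code is MDS if any $k$
nodes determine the information. Reading $k$ whole nodes is wasteful when few
nodes are lost, and the \emph{rebuilding ratio} is the fraction of the
surviving elements that really must be accessed.

Figure~\ref{fig:square} shows a code with $k=r=2$, drawn as a table. The
elements of the first node belong to the rows of the table, and those of the
second node to its columns. Each cell is a parity element that combines its row
and its column. If $a_0,a_1$ are erased, we read $b_0$ and the two cells below
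it. These are $3$ of the $6$ surviving elements, so the ratio is $1/2$.

\begin{figure}[ht]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|c|c|}
      & $b_0$     & $b_1$     \\ \hline
$a_0$ & $a_0+b_0$ & $a_0-b_1$ \\ \hline
$a_1$ & $a_1+b_0$ & $a_1+b_1$ \\ \hline
\end{tabular}
\caption{A $(4,2)$ MDS array code over $\F_3$. The systematic nodes are
$(a_0,a_1)$ and $(b_0,b_1)$. Each diagonal is a parity node.}
\label{fig:square}
\end{figure}

The ratio is at least $1/r$ for one erasure \cite{Dimakis}, and at least $e/r$
for $e$ erasures \cite{TWB,CJMRS}. Tamo, Wang and Bruck \cite{TWB} met this
bound for systematic nodes with their zigzag codes. Related codes for one
erasure were found independently in \cite{CHL,PDC}. The proof in \cite{TWB}
treats one erasure through families of orthogonal permutations. For several
erasures it characterizes the usable sets of rows as unions of cosets, and
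finds a suitable hyperplane. It then applies Hall's theorem and the
Combinatorial Nullstellensatz to make the rebuilding equations solvable over a
large field. This is imposed on the coefficients in addition to the MDS
property. The later treatment \cite{WTB} follows the same plan, and both are
written out for prime $r$. A matching argument for $e\le3$ appears in
\cite{RKV}.

Other work changes the code. Ye and Barg \cite{YB} gave explicit codes over
small fields that also rebuild parity nodes. However, their family with optimal
access for all $e$ has $\mathrm{lcm}(1,\dots,r)^n$ rows instead of $r^{k-1}$,
and optimal update is obtained for a different family. Zhang, Kiah and Dau
\cite{ZKD} found small fields for zigzag codes whose rows are indexed by
$\Z_2^m$, and considered one erasure.

Our approach is to keep the zigzag code and its access pattern, and to draw
them as in Figure~\ref{fig:square}, with a $k$-dimensional cube in place of the
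table. Why does this help? The $e$ erased nodes split the cube into
$e$-dimensional faces, and within each face the accessed points are exactly
those of $e$ parity nodes. So every face sees an ordinary erasure pattern,
which an MDS code corrects by definition. This observation replaces the
orthogonal permutations, the cosets, the hyperplane, Hall's theorem and the
extra condition on the coefficients. It does not distinguish $e=1$ from $e>1$,
or prime from composite $r$.

Section~\ref{sec:code} states the theorem, describes the code and proves the
observation above. Section~\ref{sec:field} chooses coefficients that make the
code MDS. Section~\ref{sec:lower} shows that the ratio and the array size are
optimal, and Section~\ref{sec:end} concludes. The proofs use none of the cited
results.

\section{$(k+r,k)$ Array Code Construction and Rebuilding}\label{sec:code}

We write $[i,j]=\{i,\dots,j\}$ and $[k]=[1,k]$, and identify $\Z_r$ with
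$[0,r-1]$. All codes are systematic and linear over a finite field $\F$, and
each node stores $p$ elements, one per row. A code has \emph{optimal update} if
each information element appears in just one element of each parity node. A set
of surviving elements \emph{rebuilds} $e$ erased nodes if its values determine
them. The ratio of this rebuilding is the size of the set divided by $p(n-e)$.
Our goal is the following result of \cite{TWB}.

\begin{thm}\label{thm:main}
Let $r\ge2$ and $k\ge1$. Over every large enough finite field, and over $\F_3$
if $r=2$, there is a $(k+r,k)$ MDS array code with $r^{k-1}$ rows and optimal
update that rebuilds any $e$ systematic nodes, $1\le e\le r$, with ratio $e/r$.
No $(k+r,k)$ MDS array code has a smaller ratio, and none with these ratios and
optimal update has fewer rows.
\end{thm}

Call the vectors of $\Z_r^k$ \emph{points}. A \emph{$j$-line}, or line of
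direction $j$, is a set of $r$ points that differ only in coordinate $j$. Let
$\ell_j(x)$ be the $j$-line through $x$. The \emph{color} of $x$ is
\[
\sigma(x)=(x_1+\dots+x_k)\bmod r .
\]
Every line has exactly one point of each color.

\begin{cnstr}\label{cn:cube}
Fix coefficients $c_j(x)\in\F$. Systematic node $j\in[k]$ stores an information
element $a(\ell)$ for every $j$-line $\ell$. Parity node $l\in[0,r-1]$ stores,
for every point $x$ of color $l$, the element
\[
z(x)=\sum_{j=1}^k c_j(x)\,a(\ell_j(x)).
\]
When a set $E\subseteq[k]$ of $e$ nodes is erased, $1\le e\le r$, let
\[
X=\Big\{x:\ \Big(\sum_{j\in E}x_j\Big)\bmod r\in[0,e-1]\Big\}.
\]
Access the elements at the points of $X$ and on the surviving lines that meet
$X$.
\end{cnstr}

Every node has $r^{k-1}$ elements. The update is optimal, since $a(\ell)$
appears only at the points of $\ell$.

\begin{thm}\label{thm:rebuild}
If the code of Construction~\ref{cn:cube} is MDS, then the accessed elements
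rebuild the nodes in $E$, with ratio $e/r$.
\end{thm}

An \emph{$E$-face} is a set of points obtained by fixing all the coordinates
outside $E$. It contains $r^{e-1}$ points of each color and $r^{e-1}$ lines of
each direction in $E$. Every erased line lies in one $E$-face. A small case
shows how the faces are used.

\begin{xmpl}
Take $k=r=3$ and $E=\{1,2\}$. We access the $18$ points with
$x_1+x_2\in\{0,1\}$ and the $6$ lines of direction $3$ through them, that is,
$24$ of the $36$ surviving elements. The $E$-faces are the planes $x_3=0,1,2$.
In them we access all the points of colors $\{0,1\}$, $\{1,2\}$ and $\{2,0\}$,
respectively. So each plane has two parities available for its two erasures.
\end{xmpl}

\begin{IEEEproof}[Proof of Theorem \ref{thm:rebuild}]
The set $X$ contains a fraction $e/r$ of the points. For $j\notin E$ it is a
union of $j$-lines, so it meets a fraction $e/r$ of them. This gives the ratio.

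By linearity, it remains to show that if all accessed elements are zero, then
so are the erased ones. Take an $E$-face $\Phi$, and let $s$ be the sum of its
fixed coordinates. Then
\[
\Phi\cap X=\{x\in\Phi:\sigma(x)\in L\},
\]
where $L=\{s,\dots,s+e-1\}\subseteq\Z_r$. Define new information $a'$, equal to
$a$ on the erased lines in $\Phi$ and zero on all other lines, and let $z'$ be
its parity. Outside $\Phi$ we have $z'=0$. If $x\in\Phi\cap X$, then $a'=a$ on
every line through $x$, because the erased ones lie in $\Phi$ and the others
were accessed and carry zero. Hence $z'(x)=z(x)=0$. The new codeword therefore
vanishes on the $e$ parity nodes in $L$ and on the $k-e$ systematic nodes
outside $E$. Since the code is MDS, $a'=0$. As $\Phi$ was arbitrary, all erased
elements are zero.
\end{IEEEproof}

\textbf{Remarks:}
1) To rebuild, one subtracts the accessed information and solves a separate
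system in each face. Its order is $er^{e-1}$, independent of $k$. If $e<k$ then
$X$ is a union of parallel lines, so each parity node also supplies exactly
$e/r$ of its elements.

2) Construction~\ref{cn:cube} is the zigzag code. Label each point by its last
$k-1$ coordinates, and each line by the label of its point of color $0$. On the
$j$-line with label $i$, the point of color $l$ has label $i+lv_j$, where
$v_1=0$ and $v_2,\dots,v_k$ is the standard basis of $\Z_r^{k-1}$. The maps
$i\mapsto i+lv_j$ are the permutations of \cite{TWB}.

\section{Coefficients and Finite Field Size}\label{sec:field}

Any $k$ nodes consist of the systematic nodes outside some set $E$ and the
parity nodes in some set $L$, with $|E|=|L|=e$. The equation at a point
involves only those erased lines that lie in its $E$-face. Hence the code is
MDS if, for all such $E,L$ with $e\ge1$ and every $E$-face $\Phi$, the square
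system
\begin{equation}\label{eq:face}
\sum_{j\in E}c_j(x)\,a(\ell_j(x))=0
\qquad(x\in\Phi,\ \sigma(x)\in L)
\end{equation}
has only the zero solution.

We start with two parities. The signs below are adapted from \cite{TWB}; the
same pattern is familiar from the signed hypercube in \cite{Huang}.

\begin{thm}\label{thm:three}
Let $r=2$. Put $c_j(x)=1$ if $\sigma(x)=0$, and
$c_j(x)=(-1)^{x_1+\dots+x_{j-1}}$ if $\sigma(x)=1$. Then the code is MDS over
$\F_3$.
\end{thm}

\begin{IEEEproof}
For $e=1$, \eqref{eq:face} reads $\pm a(\ell)=0$. For $E=\{i,j\}$ with $i<j$,
the face is a square. Its two corners $y,y'$ of color $1$ differ exactly in
coordinates $i$ and $j$, so $c_i(y)=c_i(y')$ and $c_j(y)=-c_j(y')$. Name them
so that $c_i(y)=c_j(y)$. Let $u,v$ be the elements on the $i$-line and the
$j$-line through $y$, and let $u',v'$ be those through $y'$. The four corners
give
\[
u+v=0,\quad u'-v'=0,\quad u+v'=0,\quad u'+v=0 .
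\]
Thus $u=-v=u'=v'=-u$, and all four elements are zero.
\end{IEEEproof}

For general $r$ we isolate one term of a determinant, as is done in
\cite{TWB,WTB}. One variable is enough for this.

\begin{thm}\label{thm:large}
Put $c_j(x)=t^{\,j\sigma(x)}$ with $t\in\F$. The code is MDS for all but at
most $kr^{r+1}\binom{k+r}{r}$ values of $t$. It is MDS whenever $t$ has degree
at least $kr^{r+1}$ over the prime field.
\end{thm}

\begin{IEEEproof}
Expand the determinant of \eqref{eq:face} as a polynomial in $t$. Each nonzero
term comes from a bijection that assigns to every point of the system a line
through it. The term is $\pm t^w$, where $w$ is the sum, over the points, of
color times assigned direction. Every color in $L$ and every direction in $E$
occurs $r^{e-1}$ times in this sum. By the rearrangement inequality, such a sum
is largest exactly when the $i$-th smallest color is always paired with the
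$i$-th smallest direction. This rule prescribes one line through each point,
and it is a bijection because every line has one point of each color. So a
single term has the top degree, and the determinant is a nonzero polynomial
over the prime field. Its degree is at most $er^{e-1}k(r-1)<kr^{r+1}$, which
proves the second claim.

Any two $E$-faces differ by a translation of color $0$, which preserves the
coefficients. So up to sign there is one polynomial for each pair $(E,L)$.
There are fewer than $\binom{k+r}{r}$ pairs, and counting roots proves the
first claim.
\end{IEEEproof}

Theorems~\ref{thm:rebuild}--\ref{thm:large} give the codes of
Theorem~\ref{thm:main}.

\section{Lower Bounds on the Ratio and the Array Size}\label{sec:lower}

We now turn to arbitrary $(k+r,k)$ MDS array codes with $p$ rows. The first
bound is the standard cut-set argument \cite{Dimakis,CJMRS,RKV}.

\begin{thm}\label{thm:cut}
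Every rebuilding of $e$ systematic nodes has ratio at least $e/r$. If equality
holds and $e<k$, then exactly $ep/r$ elements are accessed in each surviving
node.
\end{thm}

\begin{IEEEproof}
Let $R$ be any $r$ surviving nodes. By the MDS property, the other $k$ nodes
can hold arbitrary contents. Fix those of the $k-e$ survivors among them. The
elements accessed in $R$ must then distinguish all $|\F|^{ep}$ contents of the
erased nodes, so there are at least $ep$ of them. Averaging over $R$ gives the
bound. In case of equality every $R$ supplies exactly $ep$ elements. If $e<k$
there are more than $r$ survivors, and exchanging one node of $R$ shows that
they all supply the same number.
\end{IEEEproof}

For the array size we intersect the accessed sets, an idea used in
\cite{TWB,Access}. With points and lines this is a direct count.

\begin{thm}\label{thm:rows}
If the code has optimal update and rebuilds each systematic node with ratio
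$1/r$, then $r^{k-1}$ divides $p$.
\end{thm}

\begin{IEEEproof}
We may assume $k\ge2$. Call the $rp$ parity elements points. To each element of
systematic node $j$ attach a $j$-line, namely the $r$ points in which it
appears. By the MDS property, node $j$ enters each parity node through an
invertible $p\times p$ matrix. Hence the $p$ $j$-lines cover all the points,
and so they partition them.

Let $X_j$ be the set of points accessed in rebuilding node $j$. By
Theorem~\ref{thm:cut}, $|X_j|=p$, and for each $i\ne j$ exactly $p/r$ of the
$i$-lines are accessed. Each of the $p$ $j$-lines must meet $X_j$, so each
meets it exactly once. Moreover, every $i$-line that meets $X_j$ is accessed.
Otherwise we could change its element, and cancel the change at each of its
points in $X_j$ using the $j$-line through that point. This would alter node
$j$ but no accessed element. Thus $X_j$ is covered by $p/r$ $i$-lines, and by
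its size it is their union.

It follows that $X_1\cap\dots\cap X_{j-1}$ is a union of $j$-lines (for $j=1$
it is the set of all points). Intersecting it with $X_j$ keeps one point of
each line. Therefore $|X_1\cap\dots\cap X_k|=rp/r^k$, and this is an integer.
\end{IEEEproof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Concluding Remarks}\label{sec:end}

We have shown that a zigzag code on the standard basis rebuilds systematic
nodes optimally as soon as it is MDS. Any other MDS assignment of coefficients
can therefore replace those of Section~\ref{sec:field}. For instance, for $r=3$
and every $k$ there is such an assignment over $\F_4$
\cite[Theorem~2(ii)]{WTB}. By Theorem~\ref{thm:rebuild}, that code rebuilds any
two systematic nodes with ratio $2/3$ over the same field. We have not
revisited the further topics of \cite{TWB}, such as code duplication and error
decoding.

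For fixed $r$, the field size in Theorem~\ref{thm:large} is polynomial in $k$.
We do not know whether, for $r\ge4$, a size depending only on $r$ is enough.
By Theorem~\ref{thm:rebuild}, this is a question about the systems
\eqref{eq:face} alone.

\end{document}
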